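# Differential operators as a fixed ring: a counterexample and a corrected theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Tikaradze's *The Weyl algebra as a fixed ring* asserts that a domain with fixed ring $D(X)$ under a finite group is the ring of differential operators on a Galois cover of $X$. This statement is false, already for a group of order 2 and $X=(\mathbb C^\times)^2$. We give a short proof that it holds up to an abelian normal subgroup. We also determine exactly the groups, and exactly the domains, for which it holds as stated.

## 1. Results

Throughout, we work in the following setting.

> $(*)$ $X$ is a smooth affine complex variety, $R$ is a $\mathbb C$-algebra without zero divisors, $\Gamma\subset\operatorname{Aut}_{\mathbb C}R$ is a finite group, and $R^\Gamma=D(X)$.

Then $X$ is connected. Write $D=D(X)$ and $\mathcal O=\mathcal O(X)$. Galois covers are finite and étale, and $W_n$ denotes the $n$-th Weyl algebra.

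**Previous work.** Smith [S] proved that $\Gamma=1$ if $D=W_1$ and $\Gamma$ is solvable. Cannings and Holland [CH] treated solvable groups when $X$ is a curve. Alev and Polo [AP] proved that $\Gamma=1$ if $R\cong R^\Gamma\cong W_n$. Tikaradze [T, Theorem 1] stated the following general result.

> **(T)** In the setting $(*)$, there is a $\Gamma$-Galois cover $Y\to X$ with $R\cong D(Y)$ as $\Gamma$-algebras.

I know of no other proof of (T), and of no correction to it.

**What is new.** No proof of (T) at full strength can be given, simpler or otherwise, because (T) is false.

**Theorem A.** *Statement (T) fails for $X=(\mathbb C^\times)^2$ and every nontrivial cyclic group. More generally, let $\Gamma$ be any finite group with a nontrivial abelian normal subgroup. Then there is an instance of $(*)$ in which $R$ is not isomorphic to $D(Y)$ for any smooth affine $Y$.*

**Theorem B.** *Assume $(*)$.*

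1. *There are an abelian normal subgroup $N\subset\Gamma$ and a $\Gamma/N$-Galois cover $Y\to X$ such that $R^N\cong D(Y)$. The isomorphism is $\Gamma/N$-equivariant and is the identity on $D(X)$.*
2. *Suppose $R$ has an $\mathbb N$-filtration, not necessarily $\Gamma$-stable, with $\operatorname{gr}R$ a finitely generated commutative domain. Then one can take $N=1$.*

Thus **(T) holds for a given group $\Gamma$ if and only if $\Gamma$ has no nontrivial abelian normal subgroup**. Since $D(Y)$ has its order filtration, **(T) holds for a given $R$ if and only if $R$ has a filtration as in B(2)**. Section 6 gives the consequences for Weyl algebras, including one case that I cannot settle.

**Method.** From [T] I take the use of noncommutative Galois theory, reduction modulo $p$, and Kashiwara's theorem. The argument of [T] also uses Poisson orders, étale covers of cotangent bundles, a reduction to simple groups, and the Howlett–Isaacs theorem, which rests on the classification of finite simple groups. None of these is needed here. The main new step is an elementary degree estimate, Lemma 4.

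## 2. Proof of Theorem A

### The basic example

Let $\zeta$ be a primitive $m$-th root of unity, with $m\ge2$. Let $R$ be generated by $u^{\pm1},v^{\pm1},a,b$ with relations
$$uv=\zeta vu,\qquad [a,u]=u,\qquad [b,v]=v,\qquad [a,v]=[b,u]=[a,b]=0.$$
This is the iterated Ore extension of a quantum torus by its two commuting degree derivations. So it is a domain, with basis $u^iv^ja^rb^s$ for $i,j\in\mathbb Z$ and $r,s\ge0$.

Let a generator of $\Gamma=\mathbb Z/m$ send $u$ to $\zeta u$ and fix $v,a,b$. The fixed ring is spanned by the basis elements with $m\mid i$. The elements $x=u^m$ and $y=v$ commute, and therefore
$$R^\Gamma=D\big((\mathbb C^\times)^2\big),\qquad a=m\,x\partial_x,\quad b=y\partial_y.$$

Suppose $R\cong D(Y)$ with $Y$ smooth and affine. Then $Y$ is connected, so the order of differential operators is additive on products. Hence all units of $D(Y)$ are functions, and they commute. But $u$ and $v$ are noncommuting units of $R$. This disproves (T).

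### The error in [T]

Proposition 1 of [T] (arXiv version) concerns a Galois extension $B$ of an Azumaya algebra $A$. Its proof infers from $B\rtimes\Gamma\cong\operatorname{End}(B_A)$ that $Z(A)$ is central in $B$. However, the center of $\operatorname{End}(B_A)$ consists of *right* multiplications by $Z(A)$, whereas the subring $Z(A)\subset B\rtimes\Gamma$ acts by *left* multiplications.

In the example above, reduced modulo $p\nmid m$, the element $y^p$ is central in the fixed ring. Yet $uy^p=\zeta^py^pu$.

### The general example

Let $N\neq1$ be an abelian normal subgroup of $\Gamma$, with character group $\widehat N$. Put $L=\widehat N\rtimes\Gamma$. On the regular representation of $L$, choose linear coordinates $z_i$ that are eigenvectors for the abelian subgroup $\widehat N\times N$.

Choose a nonzero $L$-invariant polynomial $\delta$ that is divisible by every $z_i$ and vanishes at all points with nontrivial stabilizer. Then $L$ acts freely on $\Omega=\{\delta\ne0\}$. So $X=\Omega/\Gamma$ is smooth and affine, and $D(\Omega)^\Gamma=D(X)$.

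Let $R$ be $D(\Omega)$ with the following standard twist of its product:
$$a*b=a\,(\chi\cdot b)\qquad\text{when $a$ has weight $\chi\in\widehat N$ under $N$}.$$
Here $\chi\cdot b$ is the action of $\chi\in L$. The product is associative because $\widehat N$ commutes with $N$ and so preserves weights. If $a$ has weight $\chi$, then $\gamma(a)$ has weight $\gamma\chi\gamma^{-1}$. Hence $\Gamma$ acts faithfully by automorphisms of $R$. Invariant elements have trivial weight, so $R^\Gamma=D(X)$ with its usual product.

For the order filtration, $\operatorname{gr}R$ is the space $\mathbb C[z,\xi][\delta^{-1}]$. In it, $\delta$ is central and monomials multiply as usual up to nonzero scalars. It is thus a central localization of a skew polynomial ring, so $R$ is a domain.

Every $z_i$ is a unit of $R$, and every character of $\widehat N\times N$ occurs among the $z_i$. Choose a coordinate $z$ of $N$-weight $\chi\ne1$, and an $N$-invariant coordinate $z'$ with $\chi\cdot z'\ne z'$. Then $z*z'\ne zz'=z'*z$. Again $R$ has noncommuting units. ∎

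## 3. Two lemmas in characteristic zero

Assume $(*)$. Recall that $D$ is simple with center $\mathbb C$, that $\mathcal O$ is its own centralizer in $D$, and that $\mathcal O$ is a simple $D$-module. Put $\operatorname{tr}(r)=\sum_{\gamma\in\Gamma}\gamma(r)$.

The first lemma is standard; compare [M] and [T].

**Lemma 1.** *There are finitely many $x_i,y_i\in R$ with $\sum_i x_i\gamma(y_i)=\delta_{\gamma,1}$ for all $\gamma\in\Gamma$. Consequently,*
$$r=\sum_i x_i\operatorname{tr}(y_ir)=\sum_i\operatorname{tr}(rx_i)\,y_i\qquad(r\in R).\tag{1}$$

*Proof.* Let $J\ne0$ be an ideal of $R$. As $R$ is a domain, $I=\bigcap_\gamma\gamma(J)$ is nonzero and not nilpotent. The Bergman–Isaacs theorem [M, Ch. 1] says that a possibly nonunital ring with no $|\Gamma|$-torsion and no nonzero invariants is nilpotent. So $I^\Gamma$ is a nonzero ideal of $D$, and $1\in J$. Thus $R$ is simple.

The center of $R$ is a field with fixed field $\mathbb C$, so it equals $\mathbb C$. If $\gamma\in\Gamma$ is conjugation by $u$, then $u^{|\Gamma|}\in\mathbb C$. Since $R$ is a domain, $u\in\mathbb C$ and $\gamma=1$.

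The skew group ring of a simple ring by a group of outer automorphisms is simple [M, Ch. 2]. So $1=\sum_i x_i(\sum_\gamma\gamma)y_i$ in $R\rtimes\Gamma$ for suitable $x_i,y_i\in R$. Comparing coefficients gives the first claim, and expanding the traces gives (1). ∎

**Lemma 2.** *Suppose that $\operatorname{ad}f$ is locally nilpotent on $R$ for each $f$ in a finite generating set of $\mathcal O$. Suppose also that the centralizer $C$ of $\mathcal O$ in $R$ is commutative. Then $Y=\operatorname{Spec}C$ is a $\Gamma$-Galois cover of $X$, and $R\cong D(Y)$ equivariantly over $D$.*

*Proof.* The first hypothesis says that the $D$-bimodule $R$ is supported on the diagonal of $X\times X$. Kashiwara's equivalence [HTT, Theorem 1.6.1] for the diagonal then says that multiplication $C\otimes_{\mathcal O}D\to R$ is bijective.

So $\Gamma$ acts faithfully on the commutative domain $C$, and $C^\Gamma=\mathcal O$. Thus $C$ lies in the integral closure of $\mathcal O$ in a finite field extension, and is finite over $\mathcal O$.

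For a vector field $\theta$ on $X$, the derivation $\operatorname{ad}\theta$ preserves $C$ and commutes with $\Gamma$. For $\gamma\ne1$, let $I_\gamma\subset C$ be the ideal generated by all $\gamma(c)-c$. It is nonzero and stable under every $\operatorname{ad}\theta$. So $I_\gamma\cap\mathcal O$ is a $D$-submodule of $\mathcal O$, and taking norms shows that it is nonzero. Hence $I_\gamma=C$.

Therefore $\Gamma$ acts freely on $Y$, and $Y\to X$ is a Galois cover. The unique lift of $\theta$ to $Y$ is $\operatorname{ad}\theta$. So the bijection $D(Y)=C\otimes_{\mathcal O}D\to R$ respects products. ∎

## 4. Reduction modulo $p$

### Models

Choose a smooth projective variety $\overline X\supset X$ whose boundary $H=\sum H_j$ is a simple normal crossings divisor. Spread these data out over a finitely generated subring $S\subset\mathbb C$ containing $1/(2|\Gamma|)$. We may assume that $\overline X$ and the $H_j$ have smooth, geometrically connected fibers.

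Let $D_S\subset D$ be the ring of crystalline differential operators on $X_S$. It is generated by functions and vector fields, and is a finitely generated $S$-algebra. Put
$$V_d(S)=H^0\big(\overline X_S,\ \mathcal O(dH)\otimes\mathcal D_{\le d}\big).$$
These are the operators of order at most $d$ whose coefficients have poles of order at most $d$ along $H$. They form finite $S$-modules with union $D_S$.

Fix a finite $\Gamma$-stable set $W\subset R$ containing $1$, the $x_i$, the $y_i$, and algebra generators of $D_S$. Enlarge $S$ and **fix an integer $c$** so that
$$\operatorname{tr}(x_i),\quad\operatorname{tr}(y_i),\quad\operatorname{tr}(y_iwx_j)\ \in V_c(S)\qquad\text{for all }i,j\text{ and }w\in W.\tag{2}$$

Put $R_S=\sum x_iD_S$. By (1) and (2), $R_S$ contains $1$ and is stable under left multiplication by $W$. So it is the $S$-algebra generated by $W$. In particular it is $\Gamma$-stable, and $R_S^\Gamma=\operatorname{tr}(R_S)=D_S$.

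The map $r\mapsto(\operatorname{tr}(y_ir))_i$ identifies $R_S$ with the image of the idempotent matrix $(\operatorname{tr}(y_ix_j))$ over $D_S$. So $R_S$ is a finitely generated projective right $D_S$-module. Its formation commutes with enlarging $S$, and $R_S\otimes_S\mathbb C=R$.

Let $S\to k$ be a homomorphism to an algebraically closed field of characteristic $p>0$. Such homomorphisms exist for every $S$. Put
$$A=D_S\otimes_Sk,\qquad B=R_S\otimes_Sk,\qquad \mathcal O_k=\mathcal O(X_k).$$
Since $|\Gamma|$ is invertible, invariants commute with reduction, so $B^\Gamma=A$. The identities of Lemma 1 hold in $B$. In particular, $\Gamma$ acts faithfully on $B$.

We use these standard facts about the domain $A$ [BMR, §§1.3, 2.1, 2.2]:

- Its center $Z$ is the coordinate ring of the Frobenius twist of $T^*X_k$, and contains $f^p$ for all $f\in\mathcal O_k$.
- The centralizer of $\mathcal O_k$ in $A$ is the commutative ring $\mathcal O_kZ$.
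- $A$ is Azumaya over $Z$.

It follows that $A$ is a maximal order. Indeed, a ring between $A$ and $A\otimes_Z\operatorname{Frac}Z$ has the form $A\otimes_ZZ'$ with $Z\subset Z'\subset\operatorname{Frac}Z$. If that ring is finite over $A$, then $Z'=Z$ because $Z$ is normal.

### Choice of the reduction

Fix a finite generating set of $\mathcal O(X_S)$.

**Lemma 3.** *After enlarging $S$, the following hold for every $S\to k$ and every subgroup $G\subset\Gamma$.*

- (a) *The product of two nonzero elements of $\sum_i x_iV_{3c}(k)\subset B$ is nonzero.*
- (b) *If the centralizer of $\mathcal O_k$ in $B^G$ is commutative, so is the centralizer of $\mathcal O$ in $R^G$.*
- (c) *If $f$ is one of the fixed generators and $\operatorname{ad}f$ is nilpotent on $B^G$, then $\operatorname{ad}f$ is locally nilpotent on $R^G$.*

*Proof.* For any fixed $d$, generic base change lets us assume that $V_d(S)$ is free and commutes with base change. It follows that any fixed finite linearly independent family in $R$ stays independent in $B$ once $S$ is large enough. To see this, take the coordinates $\operatorname{tr}(y_ir)$ of its members, which lie in some $V_d$, and invert a nonzero minor.

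(a) Put $M=\sum x_iV_{3c}(\mathbb C)$. Apply the preceding remark to bases of $M$ and of the span of $M\cdot M$. In these bases, the equation $rr'=0$ defines a closed subscheme of a product of two projective spaces over $S$. Its complex fiber is empty, because $R$ is a domain. So it becomes empty after inverting a nonzero element of $S$.

(b) For each $G$ such that the centralizer in $R^G$ is noncommutative, choose two of its elements with nonzero commutator. Arrange that this commutator stays nonzero in $B$.

(c) The module $P=R_S^G$ is finitely generated over $\Lambda=D_S\otimes_SD_S^{\rm op}$. The element $h=f\otimes1-1\otimes f$ has order zero and acts as $\operatorname{ad}f$. Give $P$ a good filtration for the order filtration of $\Lambda$. Then $(\operatorname{gr}P)[h^{-1}]$ is a finite module over the finitely generated commutative $S$-algebra $(\operatorname{gr}\Lambda)[h^{-1}]$.

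By generic freeness, we may assume that this module is $S$-free. Its graded pieces are then projective, so the filtration of $P[h^{-1}]$ splits, and $P[h^{-1}]$ is $S$-free too. If $h$ is nilpotent on $B^G=P\otimes_Sk$, then $P[h^{-1}]\otimes_Sk=0$. Hence $P[h^{-1}]=0$, which proves the claim. ∎

From now on, fix one such homomorphism $S\to k$.

### A degree function on $A$

Choose étale coordinates on $\overline X_k$ near the generic point of $H_j$. For $a=\sum a_\alpha\partial^\alpha\in A$, put
$$\deg_ja=\max_\alpha\big(\operatorname{pole}_{H_j}(a_\alpha)+2|\alpha|\big),$$
where $\operatorname{pole}_{H_j}$ is minus the valuation along $H_j$.

Differentiation raises pole order by at most $1$, while each $\partial_i$ has weight $2$. So leading terms multiply in a commutative polynomial ring over the domain $\operatorname{gr}k(X_k)$. Hence $\deg_j$ is additive on products.

Put $\|a\|=\max(\operatorname{ord}a,\max_j\deg_ja)$ and $\|0\|=0$. Then
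$$\|a+b\|\le\max(\|a\|,\|b\|),\qquad\|ab\|\le\|a\|+\|b\|,\qquad\|a^n\|=n\|a\|.$$
Directly from the definitions,
$$a\in V_d(k)\Rightarrow\|a\|\le3d,\qquad\qquad\|a\|\le d\Rightarrow a\in V_d(k).\tag{3}$$

## 5. Proof of Theorem B

The ring $B$ embeds in $\operatorname{End}(B_A)$, which is finite over $Z$. So $B$ satisfies a polynomial identity (PI). By (1), every nonzero $\Gamma$-stable ideal of $B$ meets the domain $A$ nontrivially. The prime radical is nil and $\Gamma$-stable, so it is zero. Thus $B$ is semiprime.

Let $Z_0=Z(B)^\Gamma$, a subring of $Z$, and let $F_0=\operatorname{Frac}Z_0$. As $B$ is projective over $A$, it embeds in
$$E=B\otimes_{Z_0}F_0.$$
We have $E^\Gamma=A\otimes_{Z_0}F_0$, and (1) holds in $E$.

The center $F=Z(B)\otimes_{Z_0}F_0$ of $E$ is reduced, and $F^\Gamma=F_0$ is a field. So the primes of $F$ are maximal and form one $\Gamma$-orbit. Thus $F$ is a finite product of fields.

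**Lemma 4.** *Let $T\subset E^\times$ be a finite $\Gamma$-stable subgroup. Suppose that conjugation by each $t\in T$ agrees on $E$ with some element of $\Gamma$. Then $T\subset k$.*

*Proof.* First we show that $T\subset B$. Since $T$ normalizes $B$, the sum $B'=\sum_{t\in T}tB$ is a $\Gamma$-stable ring, finite as a right $A$-module. So $\operatorname{tr}(B')=(B')^\Gamma$ is a ring between $A$ and $A\otimes_Z\operatorname{Frac}Z$ that is finite over $A$. It equals $A$, since $A$ is a maximal order. Now (1) gives $B'=B$.

Next we bound the degrees of the elements of $T$. For $b\in B$, put $|b|=\max_i\|\operatorname{tr}(y_ib)\|$. For $w\in W$ and $a\in A$, formula (1) gives
$$\operatorname{tr}(y_iwb)=\sum_j\operatorname{tr}(y_iwx_j)\operatorname{tr}(y_jb),\qquad |\Gamma|\,a=\sum_i\operatorname{tr}(x_i)\operatorname{tr}(y_ia).$$
By (2) and (3), it follows that
$$|wb|\le|b|+3c,\qquad\|a\|\le|a|+3c.$$

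Take $t\in T$, and let $a=\operatorname{tr}(y_it)=\sum_\gamma\gamma(y_i)\gamma(t)$. This lies in the span of $WT$. Since $W$ is $\Gamma$-stable, we have $TW=WT$. So $a^n$ lies in the span of $W^nT$, and
$$n\|a\|=\|a^n\|\le3c(n+1)+\max_{t'\in T}|t'|\qquad\text{for all }n\ge1.$$
Letting $n\to\infty$ gives $\|a\|\le3c$. By (1) and (3), $T\subset\sum x_iV_{3c}(k)$.

By Lemma 3(a), the span of $T$ is therefore a finite-dimensional $k$-algebra without zero divisors. As $k$ is algebraically closed, it equals $k$. ∎

### Proof of B(1)

*The center is a field.* Apply Lemma 4 to $T=\{t\in F:t^2=1\}$. Since $p\ne2$, it shows that $F$ has only one factor. A semiprime PI ring whose center is a field is simple and finite-dimensional over that field [R]. So $E$ is a central simple $F$-algebra.

*The subgroup $N$.* Define
$$N=\ker(\Gamma\to\operatorname{Aut}F).$$
Let $U\subset E^\times$ be the group of units whose conjugation action is an element of $N$. It is $\Gamma$-stable, and $U/F^\times\cong N$ by the Skolem–Noether theorem.

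By Schur's theorem, a group whose center has finite index has a finite commutator subgroup. So Lemma 4 applies to $[U,U]$ and gives $[U,U]\subset k^\times$. Hence $N$ is abelian.

*The fixed ring of $N$.* The extension $F/F_0$ is Galois with group $\Gamma/N$, and this group acts semilinearly on $E^N$. Galois descent for vector spaces gives
$$E^N=E^\Gamma\otimes_{F_0}F=A\otimes_{Z_0}F.$$
This has two consequences.

- For $f\in\mathcal O_k$, the element $f^p$ is central in $E^N$. So $(\operatorname{ad}f)^p=\operatorname{ad}(f^p)=0$ on $B^N$.
- By flatness of $F$ over $Z_0$, the centralizer of $\mathcal O_k$ in $E^N$ is $(\mathcal O_kZ)\otimes_{Z_0}F$, which is commutative.

By Lemma 3(b) and (c), $R^N$ satisfies both hypotheses of Lemma 2. The group $\Gamma/N$ acts faithfully on $Z(B)\subset B^N$, and hence on $R^N$. Lemma 2, applied to $R^N$ and $\Gamma/N$, finishes the proof. ∎

### Proof of B(2)

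First we carry the filtration over to $B$. Choose a finite homogeneous presentation $\operatorname{gr}R=\mathbb C[t_i]/(g_l)$, and lift each $t_i$ to $r_i\in R$. Each $[r_i,r_j]$ and each $g_l(r)$ is a linear combination of monomials in the $r_i$ of lower weighted degree.

Before choosing $S\to k$, enlarge $S$ so that these relations are defined over $S$ and the $r_i$ generate $R_S$. We may also assume that $G_S=S[t_i]/(g_l)$ is $S$-free with geometrically integral fibers.

Filter $R_S$ by weighted degree in the $r_i$. The map $G_S\to\operatorname{gr}R_S$ is surjective. It is injective because its composite with $\operatorname{gr}R_S\to\operatorname{gr}R$ is. Hence $B$ has a filtration with $\operatorname{gr}B=G_S\otimes_Sk$, a commutative domain. In particular $B$ is a domain, and $E$ is a division ring.

Etingof [E] proved that if a filtered PI algebra over an algebraically closed field of characteristic $p$ has a commutative domain as its associated graded algebra, then its PI degree is a power of $p$. So $\dim_FE$ is a power of $p$.

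Decompose $E=\bigoplus_\chi E_\chi$ under the abelian group $N$. Since $E$ is a division ring, the characters that occur form a group, and each nonzero $E_\chi$ has the same $F$-dimension as $E^N$. Since $N$ acts faithfully, every character occurs. Thus $|N|$ divides $\dim_FE$. As $p\nmid|\Gamma|$, we get $N=1$. ∎

## 6. Weyl algebras

**Corollary.** *Assume $(*)$.*

1. *If $X(\mathbb C)$ is simply connected, for instance if $R^\Gamma=W_n$, then $\Gamma$ is abelian.*
2. *If in addition $R$ has a filtration as in B(2), then $\Gamma=1$.*
3. *If $R^\Gamma=W_1$, then $\Gamma=1$, with no further hypothesis on $R$ or $\Gamma$.*

*Proof.* The cover $Y$ in Theorem B is connected, because $R^N$ is a domain. If $X(\mathbb C)$ is simply connected, this forces $\Gamma=N$, which gives parts 1 and 2.

Smith's theorem [S] says that a domain which is finite over $W_1$ on both sides, and has fixed ring $W_1$ under a finite solvable group, equals $W_1$. Here finiteness follows from (1), and solvability from part 1. This gives part 3. ∎

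Part 3 answers Smith's original question, and part 2 contains the Weyl algebra theorem of [AP].

**What is not proved.** For $n\ge2$, I neither prove nor disprove the claim of [T] that $W_n$ is never the fixed ring of an arbitrary domain under a nontrivial finite group. The Corollary reduces it to abelian groups, and hence to cyclic groups of prime order. The argument in [T] does not settle that case, since it depends on the proposition refuted in Section 2.

## References

[AP] J. Alev and P. Polo, *A rigidity theorem for finite group actions on enveloping algebras of semisimple Lie algebras*, Adv. Math. 111 (1995).

[BMR] R. Bezrukavnikov, I. Mirković and D. Rumynin, *Localization of modules for a semisimple Lie algebra in prime characteristic*, Ann. of Math. 167 (2008).

[CH] R. Cannings and M. Holland, *Étale covers, bimodules and differential operators*, Math. Z. 216 (1994).

[E] P. Etingof, *A PI degree theorem for quantum deformations*, J. Algebra 466 (2016).

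[HTT] R. Hotta, K. Takeuchi and T. Tanisaki, *D-modules, Perverse Sheaves, and Representation Theory*, Birkhäuser, 2008.

[M] S. Montgomery, *Fixed Rings of Finite Automorphism Groups of Associative Rings*, Lecture Notes in Math. 818, Springer, 1980.

[R] L. Rowen, *Some results on the center of a ring with polynomial identity*, Bull. Amer. Math. Soc. 79 (1973).

[S] S. P. Smith, *Can the Weyl algebra be a fixed ring?*, Proc. Amer. Math. Soc. 107 (1989).

[T] A. Tikaradze, *The Weyl algebra as a fixed ring*, Adv. Math. 345 (2019); arXiv:1708.07923.
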